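# Poisson Boundaries of Lamplighter Groups: A Short Proof of the Lyons–Peres Theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lyons and Peres proved that the final lamp configuration is the Poisson boundary of a lamplighter walk with finite entropy, bounded lamp range, and transient projection to the base group. We give a short proof that treats all base groups at once and needs nothing from boundary theory except Kaimanovich's conditional entropy criterion. It also allows countably infinite lamp groups and infinitely generated base groups.

## 1. Introduction

A probability measure $\mu$ on a countable group $\Gamma$ defines the **$\mu$-walk**, which starts at the identity and is multiplied on the right by independent increments of law $\mu$. The eventual behavior of the walk is recorded by the $\sigma$-field $\mathcal I$ of events in $\Gamma^{\mathbb N}$ that are invariant under the time shift. A **Poisson boundary** is a $\Gamma$-equivariant model for $\mathcal I$ modulo null sets. The walk is **Liouville** when $\mathcal I$ is trivial.

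Let $L$ and $\Lambda$ be countable groups, with identities $\mathrm{id}$ and $o$. We think of $\phi\in L^\Lambda$ as a configuration of lamps on $\Lambda$ and put $\operatorname{lit}\phi:=\{z:\phi(z)\ne\mathrm{id}\}$. The **lamplighter group** $L\wr\Lambda$ consists of the pairs $(\phi,x)\in L^\Lambda\times\Lambda$ with $\operatorname{lit}\phi$ finite, multiplied by the rule
$$
(\phi,x)(\psi,y):=\big(z\mapsto\phi(z)\,\psi(x^{-1}z),\ xy\big).
$$
For a $\mu$-walk $\widehat X_n=(\Phi_n,X_n)$ on this group, we call $\langle X_n\rangle$ the **base walk**. The measure $\mu$ has **bounded lamp range** if there is a finite nonempty $K\subset\Lambda$ with $\operatorname{lit}\psi\subseteq K$ whenever $\mu(\psi,y)>0$. In that case, the lamp at $z$ can be changed only from the finite set $zK^{-1}$. If the base walk is also transient, then the lamps **stabilize**: almost surely, for every $z$, the sequence $\Phi_n(z)$ is eventually equal to some $\Phi_\infty(z)$.

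Vershik and Kaimanovich (1979) and Kaimanovich and Vershik (1983) asked whether $\Phi_\infty$ gives the Poisson boundary for finitely supported walks on $\mathbb Z_2\wr\mathbb Z^d$ with transient base walk. Kaimanovich (2001) proved this when the base walk has a drift, and Erschler (2011) when $d\ge5$. Lyons and Peres (2021) settled the question. Their main theorem is the following, which they stated for finite $L$ and finitely generated $\Lambda$.

**Theorem 1.1.** *Suppose that $L$ is a nontrivial finite or countable group and that $\Lambda$ is a countably infinite group. Let $\mu$ be a probability measure on $L\wr\Lambda$ that has finite entropy and bounded lamp range. If the support of $\mu$ generates $L\wr\Lambda$ as a group and the base walk is transient, then $\sigma(\Phi_\infty)=\mathcal I$ mod $0$. That is, $L^\Lambda$ with the law of $\Phi_\infty$ is the Poisson boundary.*

The proof of Lyons and Peres has three cases. Two concern Liouville base walks, and use heat-kernel bounds, Gromov's theorem on polynomial growth, and an excursion decomposition for virtually abelian groups. The third concerns non-Liouville base walks. It uses the equality of asymptotic entropy and speed in the Green metric, due to Benjamini and Peres (1994) and Blachère, Haïssinsky, and Mathieu (2008).

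The closest later work is that of Frisch and Silva (2023). Assuming only finite entropy and stabilization, they showed that $\Phi_\infty$ *together with the boundary of the base walk* gives the Poisson boundary. This covers both Liouville cases. They also recovered the boundary of the base walk from $\Phi_\infty$, but under a first-moment hypothesis that Theorem 1.1 does not make. Thus the shortest earlier route to Theorem 1.1 that we know combines their theorem with the Green-metric argument.

Like these authors, we use Kaimanovich's criterion, which asks us to show that $H(\widehat X_n\mid\Phi_\infty)=o(n)$. We do so in two steps.

The first step reduces the problem to showing that $H(X_n\mid\Phi_\infty)=o(n)$. We sample the base walk at multiples of a large time and disclose the rare large increments. Both devices come from Lyons and Peres. Frisch and Silva developed them in terms of conditional entropy, in a manner related to the work of Chawla, Forghani, Frisch, and Tiozzo (2022). Our simplification is to disclose an increment also when some nearby lamp is not yet in its final state. A single notion of bad step then does all the work, and the unsettled lamps never have to be located or counted.

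The second step replaces the case distinction and the Green metric by a pigeonhole argument. For base groups with a geometric boundary, the lit lamps accumulate at the limit point of the base walk; see Karlsson and Woess (2007) and Sava (2010). We give a substitute for this fact on an arbitrary group: $\Phi_\infty$ confines every finite-valued invariant function of the base walk to at most $|K|$ values. As far as we know, this argument is new.

Section 2 recalls the entropy facts that we need. Section 3 carries out the first step, which already proves the Kaimanovich–Vershik conjecture. Section 4 carries out the second. In Section 5, we note that the general theorem of Frisch and Silva also follows from Section 3.

## 2. Preliminaries

Put $\eta(p):=-p\log p$. For a discrete random variable $V$ and a $\sigma$-field $\mathcal F$, let
$$
H(V):=\sum_v\eta\big(\mathbf P[V=v]\big),\qquad
H(V\mid\mathcal F):=\sum_v\mathbf E\,\eta\big(\mathbf P[V=v\mid\mathcal F]\big).
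$$
We use freely the chain rule, the fact that conditioning reduces entropy, and the bound on entropy by the logarithm of the number of possible values. When $H(V)<\infty$, we also have the standard formula
$$
H(V\mid\mathcal F)=\inf\big\{H(V\mid J):\ J\text{ is $\mathcal F$-measurable with finitely many values}\big\}.\tag{2.1}
$$
To see that the infimum is no larger than the left side, take finite $\sigma$-fields increasing to the one generated by the variables $\mathbf P[V=v\mid\mathcal F]$. Each summand in the conditional entropy converges by the martingale convergence theorem, and is at most $\eta(\mathbf P[V=v])$ by concavity.

It is also well known that disclosing a variable on a rare event costs little entropy; compare Chawla, Forghani, Frisch, and Tiozzo (2022). The event may depend on the variable in any way.

**Lemma 2.1.** *Let $\pi$ be a discrete distribution of finite entropy and let $\epsilon>0$. There is $\delta>0$ with the following property. If $V$ has law $\pi$, if $B$ is an event with $\mathbf P(B)<\delta$, and if $U$ equals $V$ on $B$ and a new symbol $*$ off $B$, then $H(U)<\epsilon$.*

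*Proof.* We have $\mathbf P[U=v]\le\min\{\pi(v),\delta\}$ for $v\ne *$. Since $\eta$ increases on $[0,1/e]$ and $\eta(1-p)\le p$, it follows for $\delta\le1/e$ that
$$
H(U)\le\delta+\sum_v\eta\big(\min\{\pi(v),\delta\}\big).
$$
Apart from the at most two $v$ with $\pi(v)>1/e$, each summand is at most $\eta(\pi(v))$. By dominated convergence, the bound tends to $0$ with $\delta$. ∎

A group $\Gamma$ acts on $\Gamma^{\mathbb N}$ by left multiplication of all coordinates. A $\sigma$-field is **$\Gamma$-closed** if this action preserves it. The following criterion is due to Kaimanovich (2000, Theorem 4.6); a textbook account is Theorem 14.35 of Lyons and Peres (2016).

**Theorem 2.2.** *Let $\langle\Xi_n\rangle$ be a random walk from the identity on a countable group $\Gamma$, with $H(\Xi_1)<\infty$ and invariant $\sigma$-field $\mathcal I$. For every $\Gamma$-closed $\sigma$-field $\mathcal J\subseteq\mathcal I$, the limit of $H(\Xi_n\mid\mathcal J)/n$ exists. It equals $0$ iff $\mathcal J=\mathcal I$ mod $0$.*

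From now on, $\Gamma:=L\wr\Lambda$. Denote the increments of $\langle\widehat X_n\rangle$ by $(\Psi_n,Y_n)$, so that
$$
\Phi_n(z)=\Psi_1(X_0^{-1}z)\,\Psi_2(X_1^{-1}z)\cdots\Psi_n(X_{n-1}^{-1}z).\tag{2.2}
$$
The group $\Gamma$ acts on $L^\Lambda$ by $\big((\psi,y)\phi\big)(z):=\psi(z)\,\phi(y^{-1}z)$.

Suppose that the lamps stabilize. On the null set of paths where they do not, give $\Phi_\infty$ an extra value fixed by $\Gamma$. Then $\Phi_\infty$ is a shift-invariant, equivariant function on $\Gamma^{\mathbb N}$, so $\sigma(\Phi_\infty)$ is a $\Gamma$-closed sub-$\sigma$-field of $\mathcal I$.

The walk restarted at time $k$, namely $\langle\widehat X_k^{-1}\widehat X_{k+m}:m\ge0\rangle$, is a $\mu$-walk independent of $\widehat X_k$. Its lamp configurations $\Phi'_m$ satisfy
$$
\Phi_{k+m}=\widehat X_k\,\Phi'_m\qquad(0\le m\le\infty).\tag{2.3}
$$

Finally, $\mathcal I_{\rm base}$ denotes the invariant $\sigma$-field of the base walk. By projecting paths to $\Lambda$, we also regard it as a $\Gamma$-closed sub-$\sigma$-field of $\mathcal I$.

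## 3. Proof for the Classical Case

This section shows that once the final lamps are known, it is enough to locate the lamplighter. We first suppose that the whole path of the lamplighter up to time $n$ is given. Near a typical step, $\Phi_n$ can then be copied from $\Phi_\infty$. Everywhere else, it can be computed from the atypical steps.

**Lemma 3.1.** *If $\mu$ has finite entropy and the lamps stabilize, then*
$$
H(\Phi_n\mid\Phi_\infty,X_1,\dots,X_n)=o(n).
$$

*Proof.* Given $\epsilon>0$, take $\delta$ from Lemma 2.1 for the law of $\Psi_1$. Since $\operatorname{lit}\Psi_1$ is finite, there is a finite $F\subset\Lambda$ with
$$
\mathbf P[\operatorname{lit}\Psi_1\not\subseteq F]<\delta/2 .
$$
By stabilization, there is then an integer $r$ with
$$
\mathbf P\big[\Phi_m|_F\ne\Phi_\infty|_F\big]<\delta/2\qquad\text{for all }m>r.
$$

Fix $n>r$. Call a step $k\in\{1,\dots,n\}$ **good** if
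$$
\operatorname{lit}\Psi_k\subseteq F\quad\text{and}\quad\Phi_n=\Phi_\infty\text{ on }X_{k-1}F,
$$
and **bad** otherwise. Set $U_k:=*$ if $k$ is good and $U_k:=\Psi_k$ if $k$ is bad.

We claim that $\Phi_\infty$, $X_1,\dots,X_n$, and $U_1,\dots,U_n$ determine $\Phi_n$. They certainly tell us which steps are good. If $z\in X_{k-1}F$ for some good $k$, then $\Phi_n(z)=\Phi_\infty(z)$. For any other $z$, each good step contributes the factor $\mathrm{id}$ to (2.2), and each bad step contributes the known factor $U_k(X_{k-1}^{-1}z)$. This proves the claim.

By (2.3), the second condition for $k$ to be good says that the walk restarted at time $k-1$ has $\Phi'_{n-k+1}=\Phi'_\infty$ on $F$. Hence each $k\le n-r$ is bad with probability less than $\delta$, and so $H(U_k)<\epsilon$. For the last $r$ steps, we use the trivial bound $H(U_k)\le H(\Psi_1)+\log2$. Therefore
$$
H(\Phi_n\mid\Phi_\infty,X_1,\dots,X_n)\le\sum_{k=1}^nH(U_k)\le\epsilon n+r\big(H(\Psi_1)+\log2\big).
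$$
Since $r$ does not depend on $n$, the lemma follows. ∎

The lemma does not assume bounded lamp range, so it applies equally to the walk observed every $t$ steps. For large $t$, the path of that walk in $\Lambda$ has little entropy beyond that of its endpoint.

**Theorem 3.2.** *Suppose that $\mu$ has finite entropy and the lamps stabilize. Let $\mathcal J$ be a $\Gamma$-closed $\sigma$-field with $\sigma(\Phi_\infty)\subseteq\mathcal J\subseteq\mathcal I$. If $H(X_n\mid\mathcal J)=o(n)$, then $\mathcal J=\mathcal I$ mod $0$.*

*Proof.* By subadditivity, $h:=\lim_n H(X_n)/n$ exists and is finite. Fix $t\ge1$. For $n=mt$, put $S:=(X_t,X_{2t},\dots,X_{mt})$. The chain rule gives
$$
H(\widehat X_n\mid\mathcal J)\le H(X_n\mid\mathcal J)+H(S\mid X_n)+H(\Phi_n\mid\Phi_\infty,S).
$$
The first term is $o(n)$ by hypothesis. The second equals $mH(X_t)-H(X_n)$, because $S$ determines $X_n$ and is equivalent to $m$ independent increments, each distributed as $X_t$. The third is $o(m)$ by Lemma 3.1 applied to the walk $\langle\widehat X_{jt}:j\ge0\rangle$, which has finite entropy and the same final lamps. Dividing by $n$ and letting $m\to\infty$, we obtain
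$$
\lim_{n\to\infty}\frac{H(\widehat X_n\mid\mathcal J)}n\le\frac{H(X_t)}t-h .
$$
The right side tends to $0$ as $t\to\infty$, so Theorem 2.2 gives $\mathcal J=\mathcal I$ mod $0$. ∎

Now let $\Lambda=\mathbb Z^d$, and let $\mu$ be finitely supported with transient base walk. Then $X_n$ takes only $O(n^d)$ values, whence $H(X_n)=O(\log n)$. Theorem 3.2 with $\mathcal J:=\sigma(\Phi_\infty)$ proves the Kaimanovich–Vershik conjecture.

## 4. Proof of Theorem 1.1

Throughout this section, we assume the hypotheses of Theorem 1.1, and $K$ is as in the definition of bounded lamp range. Write $Z:=\operatorname{lit}\Phi_\infty$. We need two lemmas, the first of which is the usual argument that a stationary measure has no atoms.

**Lemma 4.1.** *Almost surely, $Z$ is infinite.*

*Proof.* Only countably many configurations have finitely many lit lamps, so it suffices to show that the law $\nu$ of $\Phi_\infty$ has no atoms. Suppose otherwise, and let $M$ be the finite nonempty set of atoms of greatest mass. By (2.3) with $k=1$,
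$$
\nu(\{\phi\})=\sum_{\gamma\in\Gamma}\mu(\gamma)\,\nu(\{\gamma^{-1}\phi\}).
$$
Thus $\gamma^{-1}M\subseteq M$, and hence $\gamma^{-1}M=M$, whenever $\mu(\gamma)>0$. These $\gamma$ generate $\Gamma$, so $M$ is $\Gamma$-invariant. But every $\Gamma$-orbit in $L^\Lambda$ is infinite, since $\Gamma$ can alter any single one of the infinitely many lamps. This is a contradiction. ∎

The second lemma says that the final lamps locate the lamplighter almost as well as the boundary of the base walk does. To prove it, we color each point of $\Lambda$ by the likeliest outcome for a walk started there. The base walk eventually sees only the color of its actual outcome, so that color appears next to all but finitely many lit lamps.

**Lemma 4.2.** *For every $n$,*
$$
H(X_n\mid\Phi_\infty)\le H(X_n\mid\mathcal I_{\rm base})+\log|K| .
$$

*Proof.* Let $J$ be a shift-invariant measurable function on $\Lambda^{\mathbb N}$ with finitely many values, which we call colors. Write $\mathbf P_x$ for the law of the base walk started at $x$. Give each $x\in\Lambda$ a color $c(x)$ that maximizes $j\mapsto\mathbf P_x[J=j]$. By shift invariance, the Markov property, and Lévy's 0–1 law,
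$$
\mathbf P_{X_k}[J=j]=\mathbf P[J=j\mid X_0,\dots,X_k]\longrightarrow\mathbf 1_{[J=j]}\quad\text{a.s.}
$$
for each color $j$. Hence there is a.s. a finite $N$ such that $c(X_k)=J$ for all $k\ge N$.

Consider the following set of colors, which is a measurable function of $\Phi_\infty$:
$$
D:=\big\{j:\ j\in c(zK^{-1})\text{ for all but finitely many }z\in Z\big\}.
$$
By (2.2), every $z\in Z$ lies in $X_kK$ for some $k$. Unless $z$ belongs to the finite set $\bigcup_{k<N}X_kK$, we have $k\ge N$, and then $X_k$ is a point of $zK^{-1}$ with color $J$. Thus $J\in D$ a.s.

On the other hand, $D$ is finite and $Z$ is a.s. infinite by Lemma 4.1. So a.s. there is a single $z\in Z$ with $D\subseteq c(zK^{-1})$, which gives $|D|\le|K|$.

It follows that $H(J\mid\Phi_\infty)\le\log|K|$, and therefore
$$
H(X_n\mid\Phi_\infty)\le H(X_n\mid J)+H(J\mid\Phi_\infty)\le H(X_n\mid J)+\log|K| .
$$
Take the infimum over $J$ and use (2.1). ∎

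*Proof of Theorem 1.1.* The base walk has finite entropy. Theorem 2.2, applied to that walk and its full invariant $\sigma$-field, gives $H(X_n\mid\mathcal I_{\rm base})=o(n)$. By Lemma 4.2, $H(X_n\mid\Phi_\infty)=o(n)$. Now apply Theorem 3.2 with $\mathcal J:=\sigma(\Phi_\infty)$. ∎

## 5. General Generators

Section 3 used neither bounded lamp range nor any assumption that the support of $\mu$ generates $\Gamma$. It therefore also gives a short proof of Theorem 1.3 of Frisch and Silva (2023).

**Corollary 5.1.** *If $\mu$ is a probability measure of finite entropy on $L\wr\Lambda$ for which the lamps stabilize, then $\mathcal I=\sigma(\Phi_\infty)\vee\mathcal I_{\rm base}$ mod $0$.*

*Proof.* The $\sigma$-field $\mathcal J:=\sigma(\Phi_\infty)\vee\mathcal I_{\rm base}$ is $\Gamma$-closed, and $H(X_n\mid\mathcal J)\le H(X_n\mid\mathcal I_{\rm base})=o(n)$ by Theorem 2.2. Thus Theorem 3.2 applies. ∎

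When $\Lambda=\mathbb Z^d$, the $\sigma$-field $\mathcal I_{\rm base}$ is trivial (Blackwell (1955)). When $L$ is also finitely generated, a finite first moment implies finite entropy, and together with transience of the base walk it implies stabilization (Erschler (2011), Lemma 1.1). As Frisch and Silva observed, the corollary thus contains the third-moment theorem of Erschler (2011) and the second-moment theorem of Lyons and Peres (2021).

Frisch and Silva also asked whether $\mathcal I_{\rm base}$ can be omitted for non-Liouville base walks without a moment assumption. Our proof of Lemma 4.2 uses the finiteness of $K$, so it does not address that question when the lamp range is unbounded.
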